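# Sharp thresholds for spatial search by quantum walk on random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Search by continuous-time quantum walk with the adjacency matrix is known to be optimal on Erdős–Rényi graphs $G(n,p)$ when the mean degree $d=np$ is much larger than $\log n$. We locate the point where optimality ends, far below the connectivity threshold. Let $d_*=\sqrt{\log n/\log\log n}$. For $d\ge(1+\varepsilon)d_*$, a tuned walk finds almost every vertex at time $\pi\sqrt n/2$ with probability tending to one. For $(\log n)^{1/3}\le d\le(1-\varepsilon)d_*$, the success probability in time $O(\sqrt n)$ vanishes for every hopping rate. The transition is caused by the decay of the initial state into states localized at vertices of high degree. If a single hopping rate must serve all marked vertices, we show that the threshold is instead $d\asymp n^{1/3}$, and we find the limit law of the success probability in the critical window.

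---

The algorithm of Childs and Goldstone [1] looks for a marked vertex by evolving the uniform superposition under a graph Hamiltonian with a potential well at that vertex. Its best possible running time is of order $\sqrt n$ [2]. Chakraborty, Novo, Ambainis and Omar [3] stated that this time is attained on $G(n,p)$ for $d\ge\log^{3/2}n$. Kukulski and Glos [5] corrected their spectral estimates and lowered the condition to $d\gg\log n$. Glos *et al.* [4] treated all vertices simultaneously, for polylogarithmic $d$ with the adjacency matrix and for $d\ge(1+\varepsilon)\log n$ with the Laplacian. General optimality criteria under a spectral condition were given in Ref. [6].

How sparse can the graph be before this algorithm stops working? The arguments above rely on an isolated extreme eigenvalue with a delocalized eigenvector. However, the largest adjacency eigenvalue is asymptotic to the larger of $d$ and the square root of the maximum degree [8]. Below $d=\sqrt2\,d_*$ the second quantity wins, and the top of the spectrum belongs to vertices of high degree. We prove that search survives this change and breaks down at $d=d_*$.

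As in Lemma 1 of Ref. [3], the hopping rate in this result may depend on the marked vertex. References [3,4] also assert that the fixed rate $1/d$ suffices at polylogarithmic degree, a step questioned in Ref. [5]. We settle this point as well. The rate $1/d$ works for $d\gg n^{1/3}$, and no fixed rate works for $1\ll d\ll n^{1/3}$.

***Conditions for success and for failure –*** Let $A$ be the adjacency matrix of $G=G(n,p)$, let $w$ be the marked vertex, and let $|s\rangle=n^{-1/2}\sum_u|u\rangle$. The search Hamiltonian and the success probability are
$$
H=-|w\rangle\langle w|-\gamma A,\qquad P_w(\gamma,T)=|\langle w|e^{-iHT}|s\rangle|^2 .\tag{1}
$$
We take $w$ uniformly at random and assume $d\to\infty$. Limits and the symbols $O,o$ are understood in probability, and in norm for vectors. "Whp" means with probability tending to one. Our statements therefore hold, for almost all graphs, at all but $o(n)$ vertices.

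For $\gamma\ne0$ put $g=1/\gamma$ and $K=A+g|w\rangle\langle w|$, so that $e^{-iHT}=e^{itK}$ with $t=T/g$. We often write $s,w$ for $|s\rangle,|w\rangle$. The following lemma needs no spectral gap.

**Lemma 1.** *Let $K$ be real symmetric, $\lambda$ real and $\omega>0$.*

*(a) Suppose that $\phi=s+o(1)$ and $\chi=w+o(1)$ satisfy $(K-\lambda)\phi=\omega w+o(\omega)$ and $(K-\lambda)\chi=\omega(s+\Delta w)+o(\omega)$, with real $\Delta=O(1)$. Then for $\tau=O(1)$,*
$$
|\langle w|e^{i\tau K/\omega}|s\rangle|^2=\frac{\sin^2\big(\tau\sqrt{1+\Delta^2/4}\big)}{1+\Delta^2/4}+o(1).\tag{2}
$$

*(b) For all vectors $\phi,\chi$ and all real $\Delta,t$,*
$$
|\Delta|\,|\langle w|e^{itK}|\phi\rangle|\le\|\chi\|\,\|(K-\lambda)\phi\|+\|\phi\|\,\|(K-\lambda)\chi-\Delta w\| .
$$

**Proof:** See Section I of the Supplemental Material.

In (b), take $\phi=s$, $\chi=w$, $\lambda=d$ and $\Delta=g-d$. Since $\|(A-d)s\|$ and $\|Aw\|$ are $O(\sqrt d)$, we obtain
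$$
\sup_{g\notin[d/2,\,2d]}\ \sup_{t\in\mathbb R}\ |\langle w|e^{itK}|s\rangle|=O(d^{-1/2}).\tag{3}
$$
The rate $\gamma=0$ gives $P_w=1/n$. Thus only $g\in[d/2,2d]$ can be useful.

***The threshold for optimal search –*** Our main result is the following.

**Theorem 1.** *Fix $\varepsilon\in(0,1)$.*

*(i) If $d\ge(1+\varepsilon)d_*$, there is a rate $\gamma(G,w)=(1+o(1))/d$ such that $P_w(\gamma,\pi\sqrt n/2)\to1$.*

*(ii) If $(\log n)^{1/3}\le d\le(1-\varepsilon)d_*$, then for every fixed $\tau>0$,*
$$
\sup_{\gamma\in\mathbb R}\ \sup_{0\le T\le\tau\sqrt n}P_w(\gamma,T)\to0 .
$$

**Proof:** See Sections II–V of the Supplemental Material.

The rate in (i) is given explicitly in Section IV. Equivalently, one can keep the hopping rate at $1/d$ and give the well a depth $1+o(1)$ that depends on the site. These depths can be calibrated from $G$ before any vertex is marked.

The location of the threshold can be understood as follows. The state $s$ has energy close to $d$. So does a state localized around a vertex of degree close to $d^2$, and the density of such vertices is roughly
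$$
\Gamma=d^{-d^2}.
$$
Fermi's golden rule suggests that $s$ decays into these states at a rate of about $\Gamma$. For $d=\beta d_*$ we have $\Gamma=n^{-\beta^2/2+o(1)}$, so the lifetime exceeds the search time precisely when $\beta>1$.

To turn this picture into a proof, we need upper and lower bounds on the density of the localized energies at scales down to nearly $n^{-1/2}$, although the only randomness is the presence or absence of edges. These bounds are Lemma 4. The upper bound is an estimate of Wegner type [12]. The closest earlier work is by Alt, Ducatez and Knowles, who analysed eigenstates localized at vertices of high degree [9] and proved anticoncentration of Green functions through a recursion on trees [10]. We share the use of that recursion, but prove the bounds we need directly.

***Search with a single hopping rate –*** The useful range of $\gamma$ has relative width of order $n^{-1/2}$ [1,6]. The degree of $w$ shifts its centre by a relative amount of order $d^{-3/2}$. The two scales cross at $d=n^{1/3}$.

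**Theorem 2.** *Fix $\tau>0$.*

*(i) If $d/n^{1/3}\to\infty$, then $P_w(1/d,\tau\sqrt n)\to\sin^2\tau$.*

*(ii) If $d/n^{1/3}\to c\in(0,\infty)$, then $P_w(1/d,\tau\sqrt n)$ converges in distribution to the expression in Eq. (2) with $\Delta=c^{-3/2}Z$, where $Z$ is a standard Gaussian.*

*(iii) If $d\to\infty$ and $d/n^{1/3}\to0$, then $\sup_TP_w(\gamma,T)\to0$ for every rate $\gamma=\gamma(G)$ that does not depend on $w$.*

**Proof:** See Section VI of the Supplemental Material.

This agrees with the numerical observation in Ref. [5] that the rate $1/d$ performs well at $p=n^{-0.6}$ and less clearly so at $p=n^{-0.75}$.

***Discussion –*** Optimal search on random graphs requires neither connectivity nor a delocalized principal eigenvector. It requires the uniform state to outlive the search. Theorem 1 lowers the sufficient mean degree from $\omega(\log n)$ to $(1+\varepsilon)d_*$ and shows that the constant $1$ cannot be improved. Theorem 2 shows that the dependence of the rate on $w$ is unavoidable in the sparse regime.

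The restriction to almost all vertices is necessary below the connectivity threshold, where isolated vertices occur. Our negative results concern the Hamiltonian (1) started from $s$. They do not apply to the Laplacian walk or to algorithms on larger Hilbert spaces [7]. For tuned rates, we leave open the critical case $d\sim d_*$ and the range $d<(\log n)^{1/3}$. It would also be interesting to find the best running time below $d_*$.

# Supplemental Material

## I. Conditions for success and for failure: Proof of Lemma 1

Let $\Phi$ be the matrix with columns $\phi,\chi$, and let $\Lambda=\begin{pmatrix}0&1\\1&\Delta\end{pmatrix}$. The hypotheses of (a) give $(K-\lambda)\Phi=\omega\Phi\Lambda+o(\omega)$. By Duhamel's formula,
$$
e^{i\tau(K-\lambda)/\omega}\Phi=\Phi e^{i\tau\Lambda}+o(1).
$$
The columns of $\Phi$ approach $s$ and $w$, which are asymptotically orthonormal. Computing $|(e^{i\tau\Lambda})_{21}|^2$ gives Eq. (2).

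Part (b) follows from the identity $\langle\chi|e^{itK}(K-\lambda)\phi\rangle=\langle(K-\lambda)\chi|e^{itK}\phi\rangle$. $\square$

## II. Removing the vertices of high degree

In Sections II–V we assume $d\ge(\log n)^{1/3}$ and set
$$
\delta=\varepsilon/100,\qquad q=\Gamma^{1-\delta},\qquad D_0=\lfloor(1-\delta)d^2\rfloor .
$$
Positive constants $C,c$ may depend on $\delta$. A *hub* is a vertex of degree greater than $D_0$. Let $\mathcal H$ be the set of hubs, $h=|\mathcal H|$, and $V'$ the set of all other vertices.

If $d>2d_*$, there are no hubs whp. We call $d\le2d_*$ the *sparse range*. In that range $\Gamma\ge n^{-3}$, and we write $X\prec Y$ for $X\le\Gamma^{-o(1)}Y$. Since $\log n\le d^3$, every power of $\log n$ is $\prec1$, and so is $e^{Cd^2}$.

For fixed $\alpha>0$, a given degree equals, or exceeds, an integer $(\alpha+o(1))d^2$ with probability $\Gamma^{\alpha+o(1)}$. By Markov's inequality, the following hold whp in the sparse range:

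- all degrees are at most $\log n$;
- the number of vertices of degree at least $D_0-1$ is $\prec nq$;
- the number of edges between hubs is $\prec nq^2$.

We use one result from random matrix theory, Theorem 2.1 of Ref. [11]. With probability at least $1-1/n$, if the edges meeting any set of at most $10n/d$ vertices are deleted and the resulting graph has maximum degree $d'$, then its adjacency matrix is within $C(\sqrt d+\sqrt{d'})$ of $\mathbb EA$ in operator norm.

**Lemma 2.** *Let $\ell=\sqrt{\log d}$, and let $U$ be the set of vertices of degree greater than $d^2/\ell$. Obtain $A''$ and $A'$ from $A$ by deleting the edges that meet $U$ and $\mathcal H$, respectively. Whp:*

*(a) $\|A''-d\,ss^T\|=o(d)$. Only $o(n)$ vertices lie in or next to $U$, and no vertex has more than $d$ neighbours in $U$.*

*(b) $\|A'-d\,ss^T\|\le(1-\delta/3)d$.*

*(c) The largest eigenvalue of $A'$ is $\lambda=(1+o(1))d$, with a nonnegative unit eigenvector $v=s+o(1)$. All other eigenvalues have modulus at most $(1-\delta/3)d$.*

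**Proof:** The expected number of vertices in or next to $U$ is $o(n/d)$. The cited theorem then gives the norm bound in (a). If $d>\log n$, then $U$ is empty whp, and (a) and (b) follow.

Suppose $d\le\log n$, and put $k_0=\lceil3d/\ell\rceil=o(d)$. If some vertex has $k_0$ vertices of $U$ within distance two, then $G$ contains a tree on at most $2k_0+1$ vertices, $k_0$ of which have at least $d^2/\ell-2k_0$ neighbours outside the tree. The expected number of such configurations is at most
$$
n(Cd)^{2k_0+1}e^{-(1-o(1))k_0d^2\ell}=o(1),
$$
because $k_0d^2\ell\ge3\log n$. Also, whp no two vertices have three common neighbours.

Split $A'-A''$ into the edges inside $U$ and the edges leaving $U$. The first part has norm at most $k_0$. The second is bipartite, and its Gram matrix on $U$ has row sums at most $D_0+2k_0$. Hence
$$
\|A'-A''\|\le k_0+\sqrt{D_0+2k_0}\le(1-\delta/2+o(1))d .
$$
This proves (a) and (b).

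By (b) and Weyl's inequality, all eigenvalues except the largest satisfy the bound in (c). Moreover, $\|(A-d)s\|=O(\sqrt d)$ and $\|(A-A')s\|^2\le2h\log^2n/n=o(1)$. Thus $\|(A'-d)s\|=o(d)$, which gives the rest of (c). $\square$

We next fix notation for resolvents. Let $Q=1-vv^T$.

- $R(z)$ is the inverse of $z-A'$ on the orthogonal complement of $v$ in $\mathbb C^{V'}$.
- $\hat R(z)$ is the inverse of $z-QAQ$ on the orthogonal complement of $v$ in $\mathbb C^n$.

Both are extended by zero. For $|z-\lambda|\le1$ we have $\|R\|\le C/d$ and $\|\partial_zR\|\le C/d^2$.

Let $Y$ be the $V'\times\mathcal H$ block of $A$, and let $b=Y^Tv$, so that $Av=\lambda v+b$. Schur's formula gives
$$
\hat R=R+LM^{-1}L^T,\qquad M(z)=z-A_{\mathcal H\mathcal H}-Y^TR(z)Y,\qquad L=\begin{pmatrix}RY\\ 1\end{pmatrix}.\tag{4}
$$
For a hub $x$, let $N_x$ be its set of neighbours in $V'$. By Lemma 2(a), $|N_x|\ge D_0-d$. The main part of $M_{xx}$ is
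$$
X_x(z)=z-\sum_{u\in N_x}R_{uu}(z).
$$

In the sparse range, put $J=\lceil\log^2n\rceil$ and $I=[\lambda-1/J,\lambda+1/J]$. For $|z-\lambda|\le2/J$, expand
$$
R(z)=\sum_{j\ge0}z^{-j-1}\big((A')^j-\lambda^jvv^T\big)\quad\text{on }\mathbb C^{V'}.
$$
The terms with $j\ge J$ have total norm less than $1/n$, and $|\lambda/z|^j\le2$ for $j<J$. Therefore
$$
|R_{uu'}(z)|\le B_{uu'}:=\frac1n+\sum_{j<J}\big(\lambda^{-j}(A')^j+vv^T\big)_{uu'},\qquad\|B\|\le3J.\tag{5}
$$

The next lemma lets us treat the neighbours of hubs as independent samples.

**Lemma 3.** *In the sparse range, condition on $\mathcal H$, on the graphs induced on $\mathcal H$ and $V'$, and on all sizes $|N_x|$. Consider a nonnegative function of the randomly ordered lists $N_x,N_{x'}$ of one or two hubs. Its expectation, restricted to a fixed event of probability $1-o(1)$, is at most twice its expectation when all list entries are independent and uniform in $V'$.*

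**Proof:** Use the event that all degrees are at most $\log n$ and that at most $n/d^{10}$ vertices have degree at least $D_0-1$. Condition also on all edges except those from $x,x'$ to $V'$. The lists are then uniform among those that have no repeated entry and create no new hub.

If the conditioning is compatible with our event, at most $n/d^{10}$ vertices of $V'$ already have degree at least $D_0-1$. Independent lists avoid these vertices and all repetitions with probability $1-o(1)$, and they are then admissible. The conditional law therefore has density at most $2$ with respect to the independent law. $\square$

## III. Distribution of the hub energies

Let $\kappa(x)=(1-\cos x)/(\pi x^2)$ be the Fejér kernel, and put $\kappa_\sigma(x)=\kappa(x/\sigma)/\sigma$. The Fourier transform of $\kappa_\sigma$ is $(1-\sigma|\theta|)_+$. Moreover, $\kappa\ge1/7$ on $[-1,1]$, and $\kappa(x)\le1/(1+x^2)$.

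For a given graph, let
$$
S_D(E)=\sum_{i=1}^DR_{u_iu_i}(E),
$$
where the $u_i$ are independent and uniform in $V'$. Put $\sigma_0=\max(\Gamma^2,n^{-1/2+\delta})$.

**Lemma 4.** *In the sparse range, whp the following hold for all $E\in I$ and $\sigma\in[\sigma_0,1]$, with expectations taken over the $u_i$.*

*(a) For all $D\ge d^2/3$ and all real $x$, $\ \mathbb E\,\kappa_\sigma(S_D-x)\le d^{141}$. In particular, $\Pr(|S_D-x|\le\sigma)\prec\sigma$.*

*(b) For some $D=(1+o(1))d^2$, $\ \mathbb E\,\kappa_\sigma(S_D-E)\ge e^{-Cd^2}$.*

**Proof:** We first work on a random tree, uniformly over $|E-d|\le\epsilon_nd$. Here $\epsilon_n\to0$ is deterministic and chosen so that this range contains $I$ whp.

Let $k$ be the largest integer with $d^k\le n^{1/2-\delta/2}$. Take a Galton–Watson tree with Poisson($d$) offspring, cut at depth $k$. Assign the value $\xi_y=0$ to each vertex $y$ that is at depth $k$ or has at least $D_0$ children. To any other vertex assign
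$$
\xi_y=\frac1{\max\big(E-\sum_{y'\text{ child of }y}\xi_{y'},\ \delta d/8\big)}.\tag{6}
$$
Nonzero values lie in $[1/(2d),8/(\delta d)]$.

Call a vertex *ordinary* if it has between $d/2$ and $2d$ children. This fails with probability at most $e^{-cd}$. At an ordinary vertex the cutoff in Eq. (6) is inactive and $\xi_y=(1+o(1))/d$. Let $\psi_E(\theta)$ be the characteristic function of the value at the root.

*Step 1: small changes at every scale.* Let $\xi$ be the value of a vertex at depth $21$, and let $n^{-1/2}\le\varrho\le1/d$. We construct an exchangeable pair $(\xi,\xi')$ with
$$
|\xi-\xi'|\le\varrho,\qquad\Pr\big(|\xi-\xi'|\ge\varrho d^{-8}\big)\ge d^{-4}.\tag{7}
$$

Follow first children $y_0,y_1,\dots$ from this vertex down to depth $k-2$. With probability $1-o(1)$ they are all ordinary. The products $\Pi_j=\prod_{i<j}\xi_{y_i}^2$ then decrease from $1$ to less than $n^{-1/2}$, by a factor $(1+o(1))d^{-2}$ at each step. Hence some $j$ has $\varrho d^{-3}\le\Pi_j\le\varrho$.

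Replace the subtree at $y_j$ by an independent copy, and denote the new values by primes. Equation (6) gives
$$
\xi'-\xi=(\xi'_{y_j}-\xi_{y_j})\prod_{i<j}\xi_{y_i}\xi'_{y_i}=(1+o(1))\,\Pi_j\,(\xi'_{y_j}-\xi_{y_j}).
$$
The last equality holds because $|\xi'_{y_i}-\xi_{y_i}|\le(C/d)^{2(j-i)+1}$.

We claim that $|\xi'_{y_j}-\xi_{y_j}|\ge d^{-4}$ with probability $1-o(1)$. Generate the values of $2d$ potential children of the new vertex first. Whp all are nonzero, so each additional child raises the value of the vertex by at least $d^{-3}/8$. At most one ordinary number of children therefore puts this value within $d^{-4}$ of $\xi_{y_j}$. Any given number of children has probability $o(1)$, which proves the claim.

There are at most $k\le d^3$ possible indices $j$. For some deterministic $j$, resampling at $y_j$ thus changes $\xi$ by an amount in $[\varrho d^{-8},\varrho]$ with probability at least $d^{-4}$. Resampling at this fixed position, when it exists, gives an exchangeable pair. Reset $\xi'=\xi$ whenever the difference exceeds $\varrho$. This preserves exchangeability and gives Eq. (7).

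*Step 2: decay of the characteristic function.* We show that
$$
|\psi_E(\theta)|\le d^{-10}\qquad\text{for }d^{140}\le|\theta|\le\sqrt n.\tag{8}
$$
Except with probability $e^{-cd}$, all vertices at depth at most $20$ are ordinary. Condition on such a shape of the tree down to depth $21$. The root value is then a smooth function $\Xi$ of the $N$ independent values at depth $21$, where $(d/2)^{21}\le N\le(2d)^{21}$. Each first derivative of $\Xi$ is a product of $21$ squared values, and so equals $(1+o(1))d^{-42}$. Differentiating this product shows that the second derivatives are bounded by $1$.

Take independent pairs $(\xi_i,\xi_i')$ as in Eq. (7), with $\varrho=d^{42}/|\theta|$, and select one member of each pair by a fair coin. Expand $\Xi$ about the midpoints of the pairs and average over the coins. Conditionally on the pairs, the characteristic function has modulus at most
$$
\prod_{i\le N}\Big|\cos\big(\tfrac12\theta\,(\xi_i-\xi_i')\,\partial_i\Xi\big)\Big|+|\theta|(N\varrho)^2 .
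$$
The last term is $O(d^{-14})$. All arguments of the cosines have modulus at most $1$. Except with probability $e^{-cd}$, at least $Nd^{-4}/2$ of them have modulus at least $d^{-8}/4$. The product is then at most $\exp(-cNd^{-20})\le e^{-cd}$, which proves Eq. (8).

Let $\Sigma_D$ be the sum of $D$ independent root values, and put
$$
F_D(x)=\mathbb E\,\kappa_\sigma(\Sigma_D-x)=\frac1{2\pi}\int(1-\sigma|\theta|)_+\,\psi_E(\theta)^De^{-i\theta x}\,d\theta .\tag{9}
$$
For $D\ge d^2/3$, the range $|\theta|>d^{140}$ contributes at most $\Gamma^3/\sigma\le\Gamma$. The remaining part is bounded by $d^{140}$ and has Lipschitz constant at most $d^{280}$.

*Step 3: the lower bound on the tree.* Put $D_2=\lceil d^2/2\rceil$. Whp $\Sigma_{D_2}=(1/2+o(1))d$, so $F_{D_2}(x_0)\ge1/(2d)$ at some point $x_0=(1/2+o(1))d$. By the Lipschitz bound,
$$
F_{D_2}(x)\ge\frac1{4d}\qquad\text{for }|x-x_0|\le d^{-282}.\tag{10}
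$$

We now steer a second sum to the target $E-x_0$. Take $d^2$ independent trees, together with $O(d^2)$ spare trees. Whp the first-child paths of the former are ordinary down to depth $140$, and the roots of the latter are ordinary.

Let $D_1$ be the largest index with $\Sigma_{D_1}\le E-x_0$. Then $D_1=(1/2+o(1))d^2$, and the deficit $E-x_0-\Sigma_{D_1}$ is at most $2/d$.

Proceed in stages $j=0,\dots,140$. In stage $j$, visit the first $D_1$ trees cyclically. At each visit, graft a spare tree as a last child of the depth-$j$ vertex on the first-child path. Each graft raises the sum by $(1+o(1))d^{-2j-3}$. Stop just before the sum would exceed the target.

After stage $j$, the deficit is at most $2d^{-2j-3}$. Each stage thus uses at most $(2+o(1))d^2$ grafts, and each vertex receives at most five. The final deficit is less than $d^{-282}$.

There are at most $d^C$ possibilities for $D_1$ and the numbers of grafts in the stages. Fix one that occurs with probability at least $d^{-C}$. For this choice, grafting is injective, since it is undone by removing the last children. Changing a Poisson offspring number from $j'$ to $j'+1$ multiplies its probability by $d/(j'+1)$, which is at least $1/3$ here. There are $O(d^2)$ grafts, so for unmodified trees
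$$
\Pr\big(|\Sigma_{D_1}-(E-x_0)|\le d^{-282}\big)\ge e^{-Cd^2}.
$$
Together with Eq. (10), this gives
$$
F_{D_1+D_2}(E)=\mathbb E\,F_{D_2}(E-\Sigma_{D_1})\ge e^{-Cd^2}.\tag{11}
$$

*Step 4: tree values in the graph.* Call a vertex $u$ *tree-like* if breadth-first exploration from $u$ to depth $k$ meets at most $n_1=n^{1/2-\delta/4}$ vertices and finds no cycle. Let $\xi_u(E)$ be the root value of the explored tree, and put
$$
\tilde\psi_E(\theta)=\frac1n\sum_{u\text{ tree-like}}e^{i\theta\xi_u(E)} .
$$

Sample $n_2=\lfloor n^{\delta/4}\rfloor$ independent uniform roots and explore from them in turn. Stop an exploration if it exceeds $n_1$ vertices. Given the earlier explorations, the next one can be coupled to the Galton–Watson tree with failure probability
$$
O\big(d^2n_2n_1^2/n+d^k/n_1\big)\le n^{-\delta/4+o(1)}.
$$
The first term covers collisions with vertices already seen and the Poisson approximation. The second covers trees that are too large.

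Consider the sample mean of the terms defining $\tilde\psi_E(\theta)$. By Azuma's inequality, it is within $2n^{-\delta/10}$ of $\psi_E(\theta)$. By Hoeffding's inequality conditional on $G$, it is within $n^{-\delta/10}$ of $\tilde\psi_E(\theta)$. Both statements fail with probability at most $\exp(-n^c)$.

By Eq. (6), $|\partial_E\xi|$ is at most the size of the tree. Both functions are therefore $O(n)$-Lipschitz in $(E,\theta)$ for $|\theta|\le\sqrt n$. A union bound over a grid shows that whp
$$
|\tilde\psi_E(\theta)-\psi_E(\theta)|\le4n^{-\delta/10}\tag{12}
$$
for all such $E,\theta$. Taking $\theta=0$ shows that all but $4n^{1-\delta/10}$ vertices are tree-like.

*Step 5: tree values approximate the resolvent.* Let $E\in I$, and let $u$ be tree-like with degree less than $D_0$. Delete the hubs and the depth-$k$ vertices from its explored tree, and let $\mathcal T$ be the component of $u$.

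By Lemma 2(b), $\|A_{\mathcal T}\|\le(1-\delta/3)d+pn_1\le E-\delta d/8$. The cutoff in Eq. (6) is thus inactive, and Eq. (6) is the exact resolvent recursion on $\mathcal T$.

Put $\chi=(E-A_{\mathcal T})^{-1}|u\rangle$. Then $\chi_u=\xi_u$, and each entry of $\chi$ is the product of the values along the path from $u$. We have $(E-A')\chi=|u\rangle-r$, where $r$ is supported at depth $k$ and
$$
\|r\|^2\le n_1(C/d)^{2k}\le n^{-1/2+3\delta/4+o(1)}.
$$
Applying $R(E)$ gives $R|u\rangle=Q\chi+Rr$. Since $\chi\cdot r=0$, it follows that
$$
R_{uu}-\xi_u=-(v\cdot\chi)(v_u+v\cdot r)+r^TRr .
$$

Expand $\chi$ in powers of $A_{\mathcal T}/E$, and use $0\le A_{\mathcal T}\le A'$ entrywise for the first $J$ terms. This yields $0\le v\cdot\chi\le Jv_u+1/n$. Also $v\cdot r=v_u-(E-\lambda)\,v\cdot\chi$. Hence
$$
|R_{uu}-\xi_u|\le CJ(v_u+1/n)^2+n^{-1/2+3\delta/4+o(1)}.
$$

Average over $u$, using $\sum_uv_u^2=1$ and Eq. (12). The characteristic function of $R_{uu}(E)$, for uniform $u\in V'$, is then within $\Gamma^c$ of $\psi_E(\theta)$ for all $|\theta|\le n^{1/2-\delta}$. By Eq. (8), it has modulus at most $d^{-9}$ when also $|\theta|\ge d^{140}$.

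The bounds following Eq. (9) therefore apply to $S_D$ too, which proves (a). For $D=D_1+D_2$, comparison of the two Fourier integrals gives
$$
|\mathbb E\,\kappa_\sigma(S_D-E)-F_D(E)|\le Dd^{140}\Gamma^c+2\Gamma .
$$
Since $\Gamma^c=e^{-cd^2\log d}$ is negligible compared with $e^{-Cd^2}$, Eq. (11) proves (b). $\square$

## IV. Optimality above the threshold: Proof of Theorem 1(i)

Apply Sections II and III to $G$ with $w$ deleted, which has the law of $G(n-1,p)$. Evaluate all resolvents at $z=\lambda$. We first show that whp $\hat R$ exists and
$$
\|\hat Rb\|=o(1),\quad b^T\hat Rb=o(n^{-1/2}),\quad\|\hat R\|_F^2\le Cn/d^2,\quad\|\hat R\|=o(\sqrt n/d),\tag{13}
$$
where $\|\cdot\|_F$ is the Frobenius norm. If there are no hubs, then $b=0$ and $\hat R=R$, and Eq. (13) is immediate.

It remains to treat the sparse range. There $\Gamma\le n^{-1/2-\varepsilon}$ and $\sigma_0=n^{-1/2+\delta}$. Whp $h\le n^{1/2-10\delta}$ and no two hubs are adjacent.

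Write $M=X-W_0$, with $X=\operatorname{diag}(X_x)$. Each entry of $W_0$ is a sum of at most $\log^2n$ terms $R_{uu'}$, in which $u,u'$ occupy different positions in the neighbour lists. Put $\tilde X_x=\max(|X_x|,\sigma_0)$.

By Lemma 3, we may estimate expectations with independent list entries. Even after conditioning on two entries of $N_x$, Lemma 4(a) and a dyadic decomposition give
$$
\Pr(|X_x|\le\sigma_0)\prec\sigma_0,\qquad\mathbb E\,\tilde X_x^{-1}\prec1,\qquad\mathbb E\,\tilde X_x^{-2}\prec\sigma_0^{-1}.
$$
For independent uniform $u,u'$, we also have $\mathbb ER_{uu'}^2\prec1/n$ and $\mathbb Ev_u^2\prec1/n$.

Apply Cauchy–Schwarz to the sums defining $b_x$ and $(W_0)_{xx'}$. In each resulting term, condition on the vertices that occur in it. Markov's inequality then shows that whp $\min_x|X_x|>\sigma_0$ and
$$
\sum_x\frac1{|X_x|}\prec h,\qquad\sum_x\frac{b_x^2}{|X_x|}\prec\frac hn,\qquad\sum_{x,x'}\frac{(W_0)_{xx'}^2}{|X_x||X_{x'}|}\prec\frac{h^2}n+\frac h{n\sigma_0}\le n^{-\delta}.
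$$
By the last bound, $M$ is invertible and $M^{-1}=|X|^{-1/2}\Theta|X|^{-1/2}$ with $\|\Theta\|\le2$. The first two bounds then give
$$
\|M^{-1}\|_F\prec h,\qquad|b^TM^{-1}b|\prec h/n,\qquad\|M^{-1}b\|^2\prec h^2/n .
$$
Since $\|L\|\prec1$ and $\hat Rb=LM^{-1}b$, Eq. (4) proves Eq. (13).

Let $a$ be the indicator vector of the neighbours of $w$. Its entries are independent Bernoulli($p$) variables, independent of everything above. Define
$$
\phi=v+\hat Rb,\qquad\chi=w+\hat Ra,\qquad\frac1\gamma=g=\lambda-a^T\hat Ra .
$$
Let $A_0$ be the adjacency matrix with $w$ deleted. For every vector $y$,
$$
(A_0-\lambda)\hat Ry=-Qy+(b^T\hat Ry)\,v .
$$
This gives the exact identities
$$
(K-\lambda)\phi=(a\cdot\phi)\,w+(b^T\hat Rb)\,v,\qquad(K-\lambda)\chi=(a\cdot\phi)\,v .
$$

By Eq. (13), $\phi=s+o(1)$ and
$$
\mathbb E_a\|\hat Ra\|^2\le p\|\hat R\|_F^2+p^2n\|\hat R\|^2=o(1).
$$
Hence $\chi=w+o(1)$ and $g=(1+o(1))d$. Finally, $a\cdot\phi$ has conditional mean $(1+o(1))d/\sqrt n$ and conditional variance $O(d/n)$.

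Lemma 1(a) therefore applies with $\omega=d/\sqrt n$ and $\Delta=0$. The time $T=\pi\sqrt n/2$ corresponds to $\omega t=\pi/2+o(1)$, so $P_w\to1$. $\square$

## V. Failure below the threshold: Proof of Theorem 1(ii)

Put $\eta=\Gamma^{1+\delta}$. In the range of Theorem 1(ii), we have $\eta\ge n^{-1/2+5\delta}$ and $\Gamma\ge n^{-1/2}$. In particular, $\eta\ge\sigma_0$ and $1/(n\eta^2)\le\Gamma^{10\delta}$.

Let $\mu$ be the spectral measure of $A$ in the state $v$. We first show that $\mu$ is spread over a range much wider than $\eta$.

**Lemma 5.** $\ \sup_E\mu([E-\eta,E+\eta])\to0$.

**Proof:** The idea is to add one vertex to the graph. If $\mu$ had a narrow peak, a new hub in resonance with it would receive more amplitude than unitarity allows.

*Step 1: most hubs are nonresonant and weakly coupled.* For each hub $x$, define
$$
\rho_x=\sum_{u\in N_x}\sum_{u'\in V'}B_{uu'},\qquad c_x=\sum_{x'\in\mathcal H}\Big(A_{xx'}+{\sum_{u\in N_x,\,u'\in N_{x'}}}^{\!\!\prime}B_{uu'}\Big),
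$$
where the prime omits $u=u'$ when $x'=x$. For independent uniform $u,u'$, Eq. (5) gives $\mathbb EB_{uu'}\prec1/n$ and $\mathbb E\big(\sum_{y}B_{uy}\big)^2\prec1$. By Lemma 3, whp
$$
\|b\|^2\prec q,\qquad\sum_x\rho_x^2\prec nq,\qquad\sum_xc_x\prec nq^2.\tag{14}
$$

At a fixed $E\in I$, Lemmas 3 and 4(a) show that the number of hubs with $|X_x(E)|\le2\Gamma^{1/2}$ has second moment $\prec h^2\Gamma+h\Gamma^{1/2}$. Since $|\partial_EX_x|\prec1$, a grid of $\Gamma^{-1/2-o(1)}$ energies suffices to control all of $I$. Summing the second moments over the grid shows that whp, for all $E\in I$, the number of hubs with $|X_x(E)|\le\Gamma^{1/2}$ is $\prec nq\Gamma^{1/4}$. Together with Eq. (14), this gives
$$
|\mathcal B(E)|\prec nq\,\Gamma^{1/4-\delta},\qquad\mathcal B(E):=\{x:\ |X_x(E)|\le\Gamma^{1/2}\text{ or }c_x>\Gamma^{3/4}\}.\tag{15}
$$
Let $\Omega$ be the event, of probability $1-o(1)$, on which all the estimates obtained so far hold. We fix a graph in $\Omega$.

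Let $z=E+i\eta$ with $E\in I$. The matrix $M^{-1}$ is a block of $\hat R(z)$, so $\|M^{-1}\|\le1/\eta$. For $x\notin\mathcal B(E)$, the vector $M|x\rangle$ is within $\Gamma^{3/4}$ of $X_x(z)|x\rangle$, and $|X_x(z)|\ge\Gamma^{1/2}/2$. Consequently,
$$
\|M^{-1}|x\rangle\|\le4\Gamma^{-3/4-\delta}\qquad(x\notin\mathcal B(E)).\tag{16}
$$

*Step 2: most vertices are unaffected by the hubs.* Put $\mathcal G=(z-A)^{-1}$, $m=v^T\mathcal Gv$ and $\phi=v+\hat R(z)b$. Schur's formula gives
$$
\mathcal G=\hat R+m\phi\phi^T,\qquad\mathcal Gv=m\phi .
$$
We consider energies in the set
$$
\mathcal E=\{E\in I:\ |m(E+i\eta)|\ge1/(d\eta)\}.
$$
For these, $f=M^{-1}b$ satisfies $\|f\|\le\|\phi\|\le1/(\eta|m|)\le d$.

For $u\in V'$, put $r_u=Y^TR(z)|u\rangle$. By Eq. (4),
$$
\phi_u=v_u+r_u^Tf,\qquad\mathcal G_{uu'}=R_{uu'}(z)+r_u^TM^{-1}r_{u'}+m\phi_u\phi_{u'} .\tag{17}
$$
Equation (5) gives $\sum_u|r_u(x)|\le\rho_x$. By Eqs. (14), (15) and Cauchy–Schwarz, the averages over $u$ satisfy
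$$
\mathbb E\|r_u\|_1\prec q,\qquad\mathbb E\|r_u|_{\mathcal B}\|_1\prec q\,\Gamma^{1/8-\delta/2},\qquad\mathbb E|r_u^Tf|\prec(q/n)^{1/2}.
$$

Call $u$ *good* if its degree is less than $D_0$ and
$$
\|r_u\|_1\le\Gamma^{1-3\delta},\quad\|r_u|_{\mathcal B}\|_1\le\Gamma^{9/8-3\delta},\quad|r_u^Tf|\le\frac{\Gamma^{1/4}}{\sqrt n},\quad v_u\le\frac{\Gamma^{-\delta/2}}{\sqrt n}.
$$
By Markov's inequality, all but a fraction $C\Gamma^\delta$ of the vertices are good.

Let $u,u'$ be good, possibly equal. Split $r_u$ and $r_{u'}$ into their parts on and off $\mathcal B$. Use Eq. (16) for terms with a part off $\mathcal B$, and $\|M^{-1}\|\le1/\eta$ for the remaining term. This gives the first of the bounds
$$
|r_u^TM^{-1}r_{u'}|\le9\Gamma^{5/4-7\delta}\le\eta,\qquad|m\phi_u\phi_{u'}|\le\frac{4\Gamma^{-\delta}}{n\eta}\le\eta .\tag{18}
$$
The second follows from $|m|\le1/\eta$ and the definition of good vertices.

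Call a pair *good* if it consists of distinct good vertices with $|R_{uu'}(z)|\le\eta$. Since $\|R\|_F^2\le n$, a uniform pair fails to be good with probability at most $C\Gamma^\delta+C/(n\eta^2)\le C\Gamma^\delta$.

*Step 3: adding a resonant hub.* Take $D$ from Lemma 4(b), with $\sigma=\eta$. Call a list $(u_1,\dots,u_D)$ *admissible* if all its pairs are good and some $v_{u_i}$ is at least $1/(2\sqrt n)$. Let $a$ be the indicator vector of such a list. Using Eqs. (17) and (18), $|R_{uu}(z)-R_{uu}(E)|\le\eta$, and $v\ge0$, we obtain
$$
|z-a^T\mathcal Ga|\le|E-S_D|+4D^2\eta,\qquad|a^T\mathcal Gv|\ge\frac{|m|}{4\sqrt n}.\tag{19}
$$

Restricting to admissible lists does not spoil Lemma 4(b). To see this, condition on a pair that is not good and apply Lemma 4(a) to the other entries. Such lists contribute at most $CD^2\Gamma^\delta d^{141}$ to $\mathbb E\,\kappa_\eta(S_D-E)$.

Next, since $v=s+o(1)$, only a fraction $o(1)$ of the vertices have $v_u<1/(2\sqrt n)$. Conditioning on the first half of the list shows that lists made only of such vertices contribute at most $o(1)^{\lfloor D/2\rfloor}d^{141}$. Both contributions are negligible compared with $e^{-Cd^2}$. Since $\kappa_\eta(y)\le\eta/(y^2+\eta^2)$, Eq. (19) now gives
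$$
\mathbb E\left[\mathbf 1_{\rm admissible}\left|\frac{a^T\mathcal Gv}{z-a^T\mathcal Ga}\right|^2\right]\ge\Gamma^{o(1)}\frac{|m|^2}{n\eta}.\tag{20}
$$

Add a vertex $x_+$, joined independently to each old vertex with probability $p$. The new graph has the law of $G(n+1,p)$. Let $A^+$ be its adjacency matrix. Define $v^+$ from it as before, with the same cutoff $D_0$, and put $v^+=0$ if the top eigenvalue after hub removal is not simple. This definition commutes with relabelling the vertices.

The spectral theorem gives $\int\|(E+i\eta-A^+)^{-1}v^+\|^2dE\le\pi/\eta$. By symmetry among the $n+1$ vertices,
$$
\mathbb E\int\big|\langle x_+|(E+i\eta-A^+)^{-1}|v^+\rangle\big|^2dE\le\frac\pi{n\eta}.\tag{21}
$$

Suppose the neighbours of $x_+$ form an admissible list. Then $x_+$ is a hub and no other hub is created, so $v^+=v$. By Schur's formula, the matrix element in Eq. (21) is exactly the ratio in Eq. (20).

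Summing over neighbour sets of size $D$ in $V'$ multiplies the expectation in Eq. (20) by
$$
\frac{(|V'|p)^D}{D!}(1-p)^{n-D}=\Gamma^{1+o(1)}.
$$
All these estimates are uniform in $E\in\mathcal E$. Combining Eqs. (20) and (21), we find
$$
\mathbb E\left[\mathbf 1_\Omega\int_{\mathcal E}|m(E+i\eta)|^2dE\right]\le\Gamma^{-1-o(1)}=o(1/\eta).\tag{22}
$$

Fix $\alpha>0$, and suppose that $\mu([E_0-\eta,E_0+\eta])\ge\alpha$ for some $E_0$ with $|E_0-\lambda|\le1/(2J)$. Then $|\operatorname{Im}m|\ge\alpha/(5\eta)$ for $|E-E_0|\le\eta$. These energies lie in $\mathcal E$, so the integral in Eq. (22) is at least $2\alpha^2/(25\eta)$. By Markov's inequality, this has probability $o(1)$.

Finally, $\int(E-\lambda)^2d\mu=\|b\|^2\prec q$. Intervals centred farther than $1/(2J)$ from $\lambda$ therefore have mass $O(J^2\|b\|^2)=o(1)$. $\square$

We now deduce Theorem 1(ii). By Eq. (3), it suffices to consider $g\in[d/2,2d]$, and hence $0\le t\le t_1:=2\tau\sqrt n/d$.

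Let $s(t)=e^{itA}s$. As in the lower bound of Ref. [2], Duhamel's formula gives, for all these $g$ and $t$,
$$
|\langle w|e^{itK}|s\rangle|\le|s_w(t)|+2d\int_0^{t_1}|s_w(t')|\,dt'.\tag{23}
$$
The first term is $o(1)$ uniformly in $t$, by Eq. (3) with $g=0$.

For the second term, let $V''$ be the set of vertices neither in nor next to $U$. On $V''$, the vectors $As(t)$ and $A''s(t)$ agree. Moreover, $\|(A-d)s(t)\|=\|(A-d)s\|=o(d)$. Lemma 2(a) therefore gives, uniformly in $t$,
$$
\|s(t)|_{V''}\|\le|\langle s|s(t)\rangle|+o(1).
$$
Only $o(n)$ vertices lie outside $V''$, and $v=s+o(1)$. By Cauchy–Schwarz,
$$
\frac1n\sum_w|s_w(t)|\le n^{-1/2}\big(|\langle v|e^{itA}|v\rangle|+o(1)\big).\tag{24}
$$

Write the squared return amplitude as a double integral against $\mu$, and separate the pairs of energies that are within $\eta$ of each other. This gives
$$
\frac1{t_1}\int_0^{t_1}|\langle v|e^{itA}|v\rangle|^2dt\le\sup_E\mu([E-\eta,E+\eta])+\frac2{\eta t_1}.
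$$
The right side tends to zero, by Lemma 5 and because $\eta t_1\to\infty$.

By Eq. (24), the average over $w$ of the integral term in Eq. (23) is thus $o(dt_1/\sqrt n)=o(1)$. That term does not depend on $g$ or $t$, so Markov's inequality completes the proof. $\square$

## VI. Search with a single hopping rate: Proof of Theorem 2

Here we assume only that $d\to\infty$. Put $W=A-\mathbb EA$. Adding $p$ times the identity to $K$ changes only a phase, so we may take
$$
K=W+d\,ss^T+g\,ww^T.
$$
Let $m_j=s^TW^js$ and $w_j=(W^j)_{ww}$. For $j\le4$,
$$
\begin{gathered}
\|W^js\|,\ \|W^jw\|=O(d^{j/2}),\\
m_1=O(\sqrt p),\qquad m_2=(n-1)p(1-p)+O(d/\sqrt n),\qquad m_3=O(d+d^{3/2}/\sqrt n),\\
w_1=0,\qquad w_2=(1-2p)\deg w+(n-1)p^2,\qquad w_3=O(d^{3/2}/\sqrt n).
\end{gathered}\tag{25}
$$

The formulas for $w_1$ and $w_2$ are exact. The others follow by expanding second moments over walks. A term vanishes unless every edge occurs at least twice, and each distinct edge contributes a factor of modulus at most $p$. A connected graph with $e$ edges has at most $e+1$ vertices. This gives the first line, together with $\mathbb Em_1^2=O(p)$ and $\operatorname{Var}m_2=O(d^2/n)$.

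In $\mathbb Em_3^2$, connected terms contribute $O(d^3/n)$. In a disconnected term, each of the two walks uses a single edge, and these terms contribute $O(d^2)$. Finally, $\mathbb Ew_3^2\le2n^2p^3$.

By the intermediate value theorem, whp there is a number $\lambda=(1+o(1))d$, depending only on $G$, such that
$$
\lambda=d\Big(1+\frac{m_1}\lambda+\frac{m_2}{\lambda^2}+\frac{m_3}{\lambda^3}\Big).
$$
Define
$$
\phi=\sum_{j=0}^3(W/\lambda)^js,\qquad\chi=\sum_{j=0}^3(W/\lambda)^jw .
$$
Then $\phi=s+o(1)$, $\chi=w+o(1)$ and $d\,s\cdot\phi=\lambda$. Also $s\cdot\chi=\phi_w=(1+o(1))/\sqrt n$, because $\phi$ does not depend on the uniform vertex $w$. The sums telescope to give
$$
(K-\lambda)\phi=g\phi_w\,w+O(1/d),\qquad(K-\lambda)\chi=d\phi_w\,s+(g\chi_w-\lambda)\,w+O(1/d).\tag{26}
$$

For (i) and (ii), take $g=d$ and $\omega=d/\sqrt n$. In both cases $1/d=o(\omega)$. By Eq. (25),
$$
\begin{aligned}
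\Delta:=\frac{d\chi_w-\lambda}\omega&=\sqrt n\sum_{j=1}^3\frac{w_j-m_j}{\lambda^j}\\
&=(1+o(1))(1-2p)\,\frac{\sqrt n}{d^{3/2}}\cdot\frac{\deg w-d}{\sqrt d}+o(1).
\end{aligned}
$$
This tends to zero in case (i). In case (ii), it converges in distribution to $c^{-3/2}Z$. Lemma 1(a) proves both claims.

For (iii), Eq. (3) again allows us to assume $g\in[d/2,2d]$. Now $d/\sqrt n=o(d^{-1/2})$. Equation (26) and Lemma 1(b) give
$$
|g\chi_w-\lambda|\ \sup_t|\langle w|e^{itK}|\phi\rangle|=o(d^{-1/2}).\tag{27}
$$
By Eq. (25),
$$
g\chi_w-\lambda=g\Big(1+\frac{\deg w}{\lambda^2}\Big)-\lambda+o(d^{-1/2}).
$$

Given $G$, the numbers $g$ and $\lambda$ are fixed. For fixed $\alpha>0$, the condition $|g(1+\deg w/\lambda^2)-\lambda|\le\alpha d^{-1/2}$ thus confines $\deg w$ to an interval of length $O(\alpha\sqrt d)$.

The empirical distribution of $(\deg u-d)/\sqrt d$ converges in probability to the standard Gaussian. This follows from the central limit theorem and Chebyshev's inequality, since two degrees share only one potential edge. The limit is continuous, so the convergence is uniform over intervals. The condition above therefore holds for a fraction at most $O(\alpha)+o(1)$ of the vertices.

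For the remaining vertices, Eq. (27) and $\phi=s+o(1)$ give $\sup_TP_w(\gamma,T)=o(1)$. Letting $\alpha\to0$ proves (iii). $\square$
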